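\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{fullpage,parskip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\bdry}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nt}{\widetilde{N}}

\begin{document}
\title{One-sided surfaces and cosmetic surgeries on handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a handlebody of genus $g$. For $g\geq 3$ we use curves on nonorientable surfaces to construct a new class of hyperbolic knots in $M$ which have nontrivial handlebody surgeries but are not $1$--bridge. For $g\geq 2$ we show that a hyperbolic knot which has such a surgery and meets some meridian disk coherently has an exterior of Heegaard genus at most $g+3$. If its surgery dual also meets a meridian disk coherently, the knot is $1$--bridge.
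\end{abstract}

\section{Introduction}

Let $K$ be a knot in a handlebody $M$ of genus $g$. A nontrivial Dehn surgery on $K$ is \emph{cosmetic} if the result is again a handlebody. The core $K^*$ of the attached solid torus is the \emph{surgery dual} of $K$. We call $K$ \emph{hyperbolic} if its exterior is irreducible, boundary-irreducible, atoroidal, and anannular. Which hyperbolic knots have cosmetic surgeries?

For $g=1$ the answer is due to Gabai and Berge \cite{Gabai89,Gabai90,Berge91}, and all such knots are $1$--bridge braids. For $g\geq 2$ there are $1$--bridge examples due to Berge and Gabai \cite{Gabai90} and to Frigerio, Martelli, and Petronio \cite{FMP}, and Wu \cite{Wu93} conjectured that every example is $1$--bridge. Bowman \cite{Bowman} disproved this in genus $2$. Baker, Bowman, and Luecke \cite{BBL} then found counterexamples of arbitrarily large bridge number in each genus $g\geq 2$.

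These counterexamples all arise in one way. The knot lies in a collar of a pair of pants in $\bdry M$, so its exterior contains an essential pair of pants which becomes boundary-parallel in $M$. We know of no other construction in the literature, and one might hope that Wu's conjecture holds apart from these knots and their duals. It does not. Write $b_g$ for the genus $g$ bridge number.

\begin{theorem}\label{statement1}
Let $M$ be a handlebody of genus $g\geq 3$. There are infinitely many hyperbolic knots $K\subseteq M$ with a cosmetic surgery $M^*$ for which the following hold.
\begin{enumerate}
\item $b_g(K)=b_g(K^*)=2$.
\item No essential pair of pants in the exterior, with boundary in $\bdry M$, is boundary-parallel in $M$ or in $M^*$.
\end{enumerate}
In particular, $K$ is not $1$--bridge, and it is neither one of the knots of \cite{Bowman,BBL} nor the dual of one.
\end{theorem}

This is Theorem~\ref{thm:main}, proven in section~\ref{sec:bridge}. The construction starts from two curves on a nonorientable surface which may cross many times, but which have lifts to the orientation cover that cross once. The two curves become the two surgery slopes, and they play symmetric roles. The obstruction to being $1$--bridge is that both fillings lower the genus of a one-sided surface, in ways that differ modulo~$2$. The final step of the construction, gluing on a handlebody along a pair of pants, is taken from \cite{Bowman,BBL}.

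In the other direction, we recover part of Gabai's theorem in every genus. A knot meets a disk \emph{coherently} if all the intersections have the same sign. For $g=1$ a cosmetic surgery forces this to happen for some meridian disk \cite{Gabai89}. In higher genus we take it as a hypothesis, on a single disk.

\begin{theorem}\label{statement2}
Let $K$ be a hyperbolic knot with a cosmetic surgery in a handlebody $M$ of genus $g\geq 2$, and let $X$ be its exterior.
\begin{enumerate}
\item If a meridian disk of $M$ meets $K$ in $p$ points, then $X$ has Heegaard genus at most $g+p$.
\item If $K$ meets a meridian disk coherently, then $X$ has Heegaard genus at most $g+3$.
\item If $K$ and $K^*$ each meet a meridian disk coherently, then $K$ is $1$--bridge.
\end{enumerate}
\end{theorem}

This is Theorem~\ref{thm:main2}, proven in section~\ref{sec:coherent}. Its proof rests on a theorem of Scharlemann \cite{Scharlemann} and on the intersection graphs of \cite{CGLS}.

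These results fall short of a classification. They also leave open both questions of \cite{BBL}: whether a hyperbolic knot with two cosmetic surgeries must be $1$--bridge, and whether $b_g(K)$ and $b_g(K^*)$ can be large simultaneously. Theorem~\ref{statement1} shows that an answer to either cannot come from reducing to knots in a collar of a pair of pants. Theorem~\ref{statement2} suggests a replacement for Wu's conjecture.

\begin{question}
Is there a constant $C$ such that every hyperbolic knot with a cosmetic surgery in a genus $g$ handlebody has an exterior of Heegaard genus at most $g+C$?
\end{question}

In section~\ref{sec:little} we attach a $2$--handle to a twisted $I$--bundle and obtain a manifold $Y$ with two handlebody fillings. In section~\ref{sec:big} we glue a handlebody to $Y$ to define the knots. In section~\ref{sec:essential} we study essential surfaces in their exteriors, and in section~\ref{sec:bridge} we compute their bridge numbers. Section~\ref{sec:coherent} treats knots that meet a disk coherently and is independent of sections \ref{sec:little}--\ref{sec:bridge}.

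\section{The little manifold}\label{sec:little}

All $3$--manifolds are compact and orientable. Surfaces in them are orientable and properly embedded unless we say otherwise. Homology has $\Z/2$ coefficients. We write $V[\gamma]$ for $V$ with a $2$--handle attached along $\gamma$, and $Z(\gamma)$ for a Dehn filling of $Z$.

A disk is \emph{essential} if its boundary is essential. An annulus or torus is essential if it is incompressible and not boundary-parallel, and a pair of pants is essential if it is incompressible and $\bdry$--incompressible. A curve in the boundary is \emph{disk-busting} if it meets every essential disk.

Let $N$ be a compact nonorientable surface of genus $h$ with one boundary component. Let $\Nt$ be its orientation cover, with deck transformation $\iota$.

\begin{definition}\label{def:admissible}
Two-sided simple closed curves $a,b\subseteq N$, meeting transversely in $n$ points, are \emph{admissible} if $n\geq 4$ is even and the following hold.
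\begin{enumerate}
\item One component $C$ of $N\setminus(a\cup b)$ is a collar of $\bdry N$. The others are disks with at least four corners.
\item There are lifts $\alpha,\beta\subseteq\Nt$ of $a,b$ which meet in exactly one point. Call its image $x\in N$.
\item All four corners at $x$ belong to $C$. At a lift of $x$, two opposite corners belong to the same lift of $C$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:exist}
For every even $n\geq 4$ there is an admissible pair with $h=4$.
\end{lemma}

\begin{proof}
Let $a$ be the core of the annulus $A=(\R/n\Z)\times[-1,1]$. For each $i\in\Z/n$, attach a band running from $(i,1)$ to $(i+1,-1)$. Give the bands with $i=-1,0$ a half twist and leave the others untwisted. Let $b$ be the union of the cores of the bands and the arcs $\{i\}\times[-1,1]$.

Write $U_i$ and $L_i$ for the upper and lower arcs of $\bdry A$ between $i$ and $i+1$. For $1\leq i\leq n-3$ one boundary component of our surface runs along $U_i$ and $L_{i+1}$. Cap these off with squares. The one remaining boundary component runs along
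\[ U_{-1},\ L_1,\ U_0,\ L_0,\ U_{-2},\ L_{-1} \]
in the directions right, right, left, left, left, right. The resulting surface $N$ has $\chi(N)=-3$, so $h=4$, and (1) holds.

A lift of $b$ passes from one lift of $A$ to the other exactly along the two twisted bands. So (2) holds with $x=(0,0)$. The corners at $x$ are on $U_{-1},U_0,L_{-1},L_0$, and so belong to $C$. The opposite corners on $U_{-1}$ and $L_0$ are traversed to the right and to the left, which are consistent with a single orientation of $A$. This gives (3).
\end{proof}

Fix an admissible pair, and put $\alpha'=\iota\alpha$ and $\beta'=\iota\beta$. Then $\alpha'$ misses $\alpha$ and meets $\beta$ in $n-1$ points, and likewise for $\beta'$. By (3) there is a loop which meets $a$ once and misses $b$, and another with the roles exchanged. Writing $\perp$ for the orthogonal complement in $H_1(N)$ under the intersection form, we have
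\begin{equation}\label{eq:perp}
a,b\in a^\perp\cap b^\perp \qquad\text{and}\qquad a^\perp\neq b^\perp .
\end{equation}
Since $a$ and $b$ span an isotropic plane, $h\geq 4$. Put $r=h-2$. Surgering $N$ along $a$ or $b$ gives connected surfaces $N_a$ and $N_b$ whose fundamental groups are free of rank $r$.

\begin{definition}
Let $W$, $W_a$, and $W_b$ be the orientable $I$--bundles over $N$, $N_a$, and $N_b$. Then $\bdry W$ is the union of $\Nt$ and an annulus $\Lambda$ over $\bdry N$. Let $w$ be the core of $\Lambda$. Let $F\subseteq\Nt$ be a regular neighborhood of $\alpha\cup\beta$, a punctured torus, and let $\delta=\bdry F$. The \emph{little manifold} is
\[ Y=W[\delta]. \]
Its boundary consists of a torus $T\supseteq F$ and a surface $\Sigma_0\supseteq\Lambda$. We regard $\alpha$ and $\beta$ as slopes on $T$.
\end{definition}

As $\delta$ is null-homologous, $H_1(Y)=H_1(N)$. The class of $w$ in this group is zero.

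\begin{lemma}\label{lem:fillings}
The filling $Y(\alpha)$ is $W_a$ with a $1$--handle attached away from $w$. The cocore $D$ of this handle has boundary $\alpha'$, and intersection with $D$ is the form $z\mapsto a\cdot z$ on $H_1(Y)$. The corresponding statements hold for $\beta$.
\end{lemma}

\begin{proof}
After a $2$--handle is attached along $\alpha$, the curve $\delta$ bounds a disk in the boundary. Hence $Y(\alpha)=W[\alpha]$. The vertical annulus over $a$ has boundary $\alpha\cup\alpha'$, and capping it with the core of the $2$--handle gives $D$. Cutting along $D$ leaves the $I$--bundle over $N$ cut along $a$, with its two new vertical annuli filled by the two halves of the $2$--handle. This is $W_a$.
\end{proof}

The curve $w$ is disk-busting in $W_a$, because the horizontal boundary of $W_a$ is incompressible. So the next lemma applies to $Y(\alpha)$, and similarly to $Y(\beta)$.

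\begin{lemma}\label{lem:onehandle}
Let $w$ be disk-busting in a handlebody $V_1$. Attach a $1$--handle with cocore $\Delta$, away from $w$, to form $V$. Up to isotopy in the complement of $w$, an essential disk of $V$ missing $w$ either is $\Delta$, or splits $V$ into a copy of $V_1$ containing $w$ and a solid torus with meridian disk $\Delta$.
\end{lemma}

\begin{proof}
Such a disk can be isotoped into the union of the $1$--handle and a collar of $\bdry V_1\setminus w$. The statement is then the familiar description of the disks in a compression body with one $1$--handle; compare \cite[Lemma 2.8]{BBL}.
\end{proof}

The following proposition is the key point. It says that the one-sided surface bounded by $w$ cannot be simplified in $Y$, although it can be simplified in both fillings.

\begin{prop}\label{prop:rank}
Let $G$ be a free group and let $u\in G$ be zero in $H_1(G)$. If a homomorphism $f\colon G\to\pi_1(Y)$ sends $u$ to a conjugate of $w$, then $G$ has rank at least $r+1$.
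\end{prop}

\begin{proof}
Suppose that $G$ has rank at most $r$. Consider the compositions
\[ f_a\colon G\to\pi_1(Y(\alpha))=\pi_1(N_a)*\Z \qquad\text{and}\qquad \bar f_a\colon G\to\pi_1(N_a), \]
where the second kills the factor $\Z$. The cover of $N_a$ corresponding to $\bar f_a(G)$ has a boundary circle which maps with degree one and is null-homologous. So this cover is compact and has no other boundary, and therefore it has degree one. Thus $\bar f_a$ is onto. By the assumption on rank, it is an isomorphism.

It follows that $f_a$ is injective and that $(G,u)$ is a surface group with its boundary word. Such a group has no free splitting in which $u$ is conjugate into a factor. By the Kurosh theorem $f_a(G)$ lies in a conjugate of $\pi_1(N_a)$, and since $\bar f_a$ is onto it equals that conjugate.

Let $U$ be the image of $H_1(G)$ in $H_1(Y)$. By Lemma~\ref{lem:fillings}, we have shown that $U+\langle a\rangle=a^\perp$. In the same way $U+\langle b\rangle=b^\perp$. The first part of \eqref{eq:perp} now gives $a^\perp=U+\langle a,b\rangle=b^\perp$, which contradicts the second.
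\end{proof}

In particular, $Y$ contains no copy of $W_a$ or $W_b$, punctured or not, whose vertical boundary has core $w$.

\begin{lemma}\label{lem:Ydisks}
The manifold $Y$ is irreducible, and $w$ is disk-busting in $Y$.
\end{lemma}

\begin{proof}
A reducing sphere would bound a ball in $Y(\alpha)$ containing the filling solid torus. Then $Y$ would contain a punctured copy of $W_a$. So $Y$ is irreducible, and consequently $T$ is incompressible.

Let $E$ be an essential disk missing $w$. Its boundary is in $\Sigma_0$, so it is essential in both fillings. Suppose $E$ is nonseparating. By Lemmas~\ref{lem:fillings} and~\ref{lem:onehandle}, intersection with $E$ agrees with intersection with $a$ and also with intersection with $b$. This contradicts \eqref{eq:perp}. If $E$ separates, it splits $Y(\alpha)$ into a copy of $W_a$ and a solid torus, and one of these lies in $Y$. The first is excluded by Proposition~\ref{prop:rank}, and the second contains a nonseparating disk missing $w$.
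\end{proof}

\section{The big handlebody}\label{sec:big}

By Definition~\ref{def:admissible}(3) there is an arc $\rho\subseteq\bdry W$ with these properties. It has both ends on the same side of $w$, it crosses each of $\alpha'$ and $\beta'$ once near the point $\alpha'\cap\beta'$, and it misses $F$. Let $P\subseteq\Sigma_0$ be a regular neighborhood of $w\cup\rho$. This is a pair of pants. One boundary component is parallel to $w$, and from now on we identify it with $w$. Call the other two $c_1$ and $c_2$.

Each $c_i$ meets $\bdry D$ once, so $P$ is incompressible in $Y(\alpha)$ and in $Y$. No two components of $\bdry P$ are parallel in $\Sigma_0$. Indeed $w$ misses $\bdry D$, and if $c_1$ and $c_2$ were parallel then $w$ would separate $\Sigma_0$, which it does not.

\begin{definition}
Let $H'$ be a handlebody of genus $g'\geq 2$ and $P'\subseteq\bdry H'$ a pair of pants with boundary $c_0\cup c_1\cup c_2$. The pair $(H',P')$ is \emph{$k$--busting} if $c_0$ and $c_1$ are jointly primitive, and every essential disk or annulus in $H'$ meets $c_2$ at least $k$ times.
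\end{definition}

Such pairs exist for every $g'\geq 2$ and every $k$. They are the pairs $(H_{g'},P(g',H,i))$ of \cite{BBL} with $|i|$ large; see Proposition 5.18 and the proof of Proposition 5.19 there. Fix one with $k\geq 13$. Then $P'$ is incompressible and $\bdry$--incompressible in $H'$, and no two components of $\bdry P'$ are parallel in $\bdry H'$.

\begin{definition}\label{def:X}
Glue $H'$ to $Y$ by identifying $P'$ with $P$, matching $c_0$ with $w$ and matching the curves $c_1,c_2$ by name. Call the result $X$, and write $\bdry X=T\sqcup\Sigma$. Put $M=X(\alpha)$ and $M^*=X(\beta)$. Let $K\subseteq M$ and $K^*\subseteq M^*$ be the cores of the filling solid tori.
\end{definition}

\begin{prop}\label{prop:handlebody}
Both $M$ and $M^*$ are handlebodies of genus $g=g'+h-3$. Furthermore $b_g(K)\leq 2$ and $b_g(K^*)\leq 2$.
\end{prop}

\begin{proof}
By symmetry we treat $M$. The disk $D$ meets $P$ in one arc, a cocore of $\rho$. Boundary-compressing $P$ along $D$ exhibits $M$ as the union of $W_a$ and $H'$, with $\Lambda$ glued to an annular neighborhood of $c_0$. Since $c_0$ is primitive in $H'$, this is a handlebody. Its Euler characteristic is $(3-h)+(1-g')$, which gives the genus.

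The knot $K$ is isotopic to the union of two arcs. One is the cocore $\kappa$ of the $2$--handle of $W[\alpha]$. The other is the part of $\beta$ outside the attaching annulus, and lies in $\bdry M$. The arc $\kappa$ crosses $D$ once. Push the crossing point along $D$ to a point of $\bdry D\setminus P$. Now $K$ consists of two arcs in $\bdry M$ and two $I$--fibers of $W_a$, one on each side of $D$. These fibers are isotopic to disjoint spanning arcs of $\Lambda$. Two parallel copies of a disk of $H'$ meeting $c_0$ once are disjoint bridge disks for them.
\end{proof}

\section{Essential surfaces}\label{sec:essential}

The first lemma removes intersections between a surface and an arc. It follows the treatment of tunnels in \cite[Section 7]{Bowman}, and we apply it to two different arcs.

\begin{lemma}\label{lem:slide}
Let $Z$ be irreducible, and let $w\subseteq\bdry Z$ be a curve, possibly empty, such that $Z$ has no essential disk missing $w$. Let $t$ be an arc which misses $w$ and joins two different components of $\bdry Z$, and let $V$ be its exterior. Let $S$ be a connected incompressible surface, not a disk, which misses $w$. Suppose that $S$ meets $t$ in $m\geq 1$ points and that $m$ cannot be reduced by an isotopy missing $w$.

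Then $S\cap V$ is incompressible in $V$. If it has a $\bdry$--compressing disk missing $w$, then one of the following holds.
\begin{enumerate}
\item $S$ has a $\bdry$--compressing disk in $Z$ missing $w$.
\item An annulus $B$, missing $w$ and with interior disjoint from $S$, joins an essential curve of $S$ to $\bdry Z$. Cutting $S$ along this curve and attaching two parallel copies of $B$ gives a surface meeting $t$ in $m-1$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
A compression of $S\cap V$ would reduce $m$, since $S$ is incompressible and $Z$ is irreducible. Let $E$ be a $\bdry$--compressing disk, with $\bdry E=e\cup e'$, where $e\subseteq S$ and $e'\subseteq\bdry V$. The arc $e'$ is essential in $\bdry V$ cut along $\bdry(S\cap V)$, for otherwise $E$ would give a compression. Call the $m$ new boundary components of $S\cap V$ punctures.

If $e'$ joins two punctures, it runs along $t$ between them, because the ends of $t$ are on different components of $\bdry Z$. Then $E$ guides an isotopy reducing $m$ by two. If $e'$ joins a puncture to $\bdry S$, then $E$ guides an isotopy reducing $m$ by one.

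Suppose both ends of $e'$ are on $\bdry S$. If $e$ is essential in $S$ we have (1). Otherwise $e$ cuts off a disk $S'\subseteq S$ containing a puncture. The disk $E\cup S'$ is boundary-parallel, so $S'$ can be isotoped to $E$, which reduces $m$.

Finally suppose that $e'$ joins a puncture to itself. This is the first or last puncture along $t$, and $E$ extends over the end segment of $t$ to an annulus $B$ from $S$ to $\bdry Z$. The curve $B\cap\bdry Z$ is essential because $e'$ is. So the curve $B\cap S$ is essential in $S$, as $Z$ has no essential disk missing $w$. The end segment of $t$ passes between two parallel copies of $B$, and we have (2).
\end{proof}

\begin{prop}\label{prop:Yannuli}
The manifold $Y$ contains no essential torus and no essential annulus missing $w$. Every essential disk in $Y$ meets $w$ at least three times.
\end{prop}

\begin{proof}
Let $t$ be the cocore of the $2$--handle of $Y=W[\delta]$, so that the exterior of $t$ is $W$. We use the standard fact that an incompressible surface in $W$ with nonempty boundary in $\Nt$ is a disk, is a vertical annulus, or has a $\bdry$--compressing disk missing $\Lambda$; see \cite[\S5]{Johannson}. Among the essential tori and the essential annuli missing $w$, choose $S$ to minimize $m=|S\cap t|$.

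Suppose $m\geq 1$. Then $\chi(S\cap W)<0$, so Lemma~\ref{lem:slide} applies. Conclusion (1) is impossible by Lemma~\ref{lem:Ydisks}. Conclusion (2) gives one or two incompressible annuli, and by minimality each is boundary-parallel. If one of the solid tori of parallelism contains the slab between the copies of $B$, then it contains $S$, and $S$ is inessential. Otherwise the slab and the solid tori together form a product between $S$ and $\bdry Y$. Either way we have a contradiction.

So $S$ lies in the handlebody $W$ and is an annulus with boundary missing $\delta$. If $S$ is $\bdry$--compressible in the complement of $\Lambda$, it is parallel into $\Nt$, and then it is compressible or boundary-parallel in $Y$. Hence $S$ is vertical, with $\bdry S=z\cup\iota z$. Neither curve is parallel to $\delta$, since $S$ is incompressible in $Y$. If both lie outside $F$, then $z$ misses $\alpha\cup\beta\cup\alpha'\cup\beta'$. By Definition~\ref{def:admissible}(1), $S$ is then parallel to $\Lambda$.

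We may therefore assume that $z$ is a nonseparating curve in $F$. The curve $\alpha'$ meets $F$ in $n-1$ essential arcs disjoint from $\alpha$. It forms no bigon with $\delta$. Indeed $a$ and $b$ form no bigon, and every region with a corner at $\alpha\cap\beta$ contains a component of $\bdry\Nt$. Writing $i$ for geometric intersection number, we get
\[ i(\iota z,\alpha)=i(z,\alpha')=(n-1)\,i(z,\alpha). \]
Now $\iota z$ either lies outside $F$ or is parallel to $z$, so the left side is $0$ or $i(z,\alpha)$. As $n\geq 4$, this forces $i(z,\alpha)=0$. Likewise $i(z,\beta)=0$, which is impossible in $F$. This proves the first statement.

Let $E$ be an essential disk. It meets $w$ by Lemma~\ref{lem:Ydisks}. It meets $w$ more than once, since otherwise two copies of $E$ banded along $w$ would give an essential disk missing $w$. Suppose it meets $w$ twice. The frontier of a regular neighborhood of $E\cup w$ consists of annuli missing $w$. Let $A$ be one which is adjacent to the complementary region containing $T$.

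If $A$ is compressible, it compresses to two boundary-parallel disks. It then cuts off a piece whose intersection with $\bdry Y$ lies in one or two disks. This piece can contain neither $T$ nor $w$, although these lie on opposite sides of $A$. If $A$ is incompressible, it is boundary-parallel. The solid torus of parallelism does not contain $T$, so it contains $E$, and $E$ is inessential. Both cases are contradictory.
\end{proof}

\begin{prop}\label{prop:hyperbolic}
The pair of pants $P$ is essential in $X$, and $K$ is hyperbolic.
\end{prop}

\begin{proof}
A $\bdry$--compressing disk for $P$ in $Y$ would be essential and would meet $w$ at most twice. So $P$ is essential in $X$. Both $Y$ and $H'$ are irreducible, and neither has an essential disk missing $P$. Innermost disk and outermost arc arguments now show that $X$ is irreducible and boundary-irreducible.

Let $S$ be an essential annulus or torus meeting $P$ minimally. Then every arc and circle of $S\cap P$ is essential in both surfaces. If there are arcs, some component of $S\cap H'$ is a rectangle. It meets $c_2$ at most four times, so it is boundary-parallel in $H'$, and the intersection can be reduced.

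So there are no arcs, and $P$ cuts $S$ into annuli missing $\bdry P$, or $S$ is a torus missing $P$. The latter is excluded by Proposition~\ref{prop:Yannuli}. Each annulus is boundary-parallel in $H'$ or in $Y$. No two components of $\bdry P$ are parallel in $\bdry H'$ or in $\Sigma_0$, so an annulus of parallelism contains at most one of them. If $S\cap P\neq\emptyset$, an innermost parallelism therefore reduces the intersection. If $S\cap P=\emptyset$, then $S$ is parallel into $\bdry X$. Thus there is no such $S$.
\end{proof}

\begin{prop}\label{prop:nopants}
No essential pair of pants $P_1\subseteq X$ with $\bdry P_1\subseteq\Sigma$ is boundary-parallel in $M$ or in $M^*$.
\end{prop}

\begin{proof}
Isotope $P_1$ to meet $P$ minimally, so that all intersections are essential in both. We first show that they are disjoint. As above, no component of $P_1\cap H'$ is a rectangle. So no three arcs are parallel in $P_1$, there are at most six arcs, and $\bdry P_1$ meets $c_2$ at most $12$ times.

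A component $A$ of $P_1\cap H'$ adjacent to an arc is a disk or an incompressible annulus. Since $k\geq 13$, it is parallel to a subsurface $A'$ of $\bdry H'$. Choose $A$ innermost. If an arc of $\bdry P$ cuts a bigon from $A'$, an outermost one lies outside $P$, and we can reduce the intersection. Otherwise $A'$ is an annulus cut into rectangles by $\bdry P$, and a rectangle outside $P$ gives a $\bdry$--compression of $P_1$. So there are no arcs. Circles are removed as in Proposition~\ref{prop:hyperbolic}.

Now suppose that $P_1$ cuts off a product $P_1\times I$ from $M$; the case of $M^*$ is the same. This product contains $K$, since $P_1$ is essential in $X$. It does not contain $P$. If it did, $P$ would be boundary-parallel in $M$, whereas $Y(\alpha)$ has genus $r+1\geq 3$ and $P'$ is $\bdry$--incompressible in $H'$. So the product lies in $Y(\alpha)$ and misses $w$. Removing it leaves a copy of $Y(\alpha)$ inside $Y$, and hence a copy of $W_a$. This contradicts Proposition~\ref{prop:rank}.
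\end{proof}

\section{Bridge number bounds}\label{sec:bridge}

By \cite[Proposition 3.2]{Bowman}, a knot in a handlebody is $1$--bridge if and only if some arc joining the two boundary components of its exterior has a handlebody as its own exterior.

\begin{prop}\label{prop:not1bridge}
No arc from $T$ to $\Sigma$ in $X$ has a handlebody exterior. Hence neither $K$ nor $K^*$ is $1$--bridge.
\end{prop}

\begin{proof}
Suppose that $t$ is such an arc, with exterior $V$.

{\bf Step 1: $t$ may be taken disjoint from $P$.}
Minimize $m=|t\cap P|$, and suppose $m\geq 1$. We apply Lemma~\ref{lem:slide} with $Z=X$ and the curve empty. The surface $P\cap V$ is incompressible in a handlebody, so it is $\bdry$--compressible. Since $P$ is essential, we obtain an annulus $B$ from $\bdry X$ to a curve which cuts a collar from $P$. The union of $B$ and this collar is an incompressible annulus, and is boundary-parallel by Proposition~\ref{prop:hyperbolic}. The solid torus of parallelism cannot contain the remaining pair of pants, which is incompressible. So we may isotope the collar across to $B$, and this reduces $m$.

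Thus $t\subseteq Y$, and $V=V_0\cup_P H'$, where $V_0$ is the exterior of $t$ in $Y$. Since $P$ is incompressible, $V_0$ is a handlebody. Its genus is $r+2$, and inclusion gives $H_1(V_0)\cong H_1(Y)$.

{\bf Step 2: $w$ is not disk-busting in $V_0$.}
Let $E$ be a meridian disk of $V$ meeting $P$ minimally. If $E$ misses $P$, it lies in $V_0$ and we are done. Otherwise $E\cap P$ consists of essential arcs, and each component of $E\cap H'$ is an essential disk in $H'$. The outermost components of $E\setminus P$ lie in $V_0$. So there is a component in $H'$ all but at most one of whose arcs cut off outermost disks.

This component meets $c_2$ at least three times. Hence some outermost disk meets $P$ in an arc with an end on $c_2$. That disk is essential in $V_0$ and meets $w$ at most once. If it meets $w$ once, we band two copies of it along $w$.

{\bf Step 3: the contradiction.}
Cut $V_0$ along disks missing $w$ until $w$ is disk-busting in the component $V_1$ that contains it. By Step 2, $V_1$ has genus at most $r+1$. The class of $w$ is zero in $H_1(V_0)$, and so also in the summand $H_1(V_1)$. By Proposition~\ref{prop:rank}, $V_1$ has genus exactly $r+1$. So $V_0$ is $V_1$ with a single $1$--handle attached. Let $\Delta$ be its cocore.

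Place $\alpha$ and $\beta$ in $T\cap V_0$. Then $V_0[\alpha]=Y(\alpha)$, in which $w$ is not disk-busting. We use the relative form of the Handle Addition Lemma \cite{Wu92a}: if $\bdry V_0\setminus w$ is compressible and $\bdry V_0\setminus(w\cup\alpha)$ is incompressible, then $\bdry V_0[\alpha]\setminus w$ is incompressible in $V_0[\alpha]$. It follows that some essential disk of $V_0$ misses $w\cup\alpha$.

By Lemma~\ref{lem:onehandle}, this disk is $\Delta$ or cuts off a solid torus with meridian disk $\Delta$. The curve $\alpha$ cannot lie on that solid torus. If it did, comparing genera would give $Y(\alpha)\cong V_1$, with $w$ disk-busting. So $\bdry\Delta$ can be isotoped off $\alpha$ in $\bdry V_0\setminus w$.

The same holds for $\beta$. Therefore $\bdry\Delta$ can be isotoped off $\alpha\cup\beta$, and so off the punctured torus $T\cap V_0$ and off the boundary of the neighborhood of $t$. Then $\Delta$ is a nonseparating disk in $Y$ missing $w$. This contradicts Lemma~\ref{lem:Ydisks}.
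\end{proof}

We can now prove the first theorem of the introduction.

\begin{theorem}\label{thm:main}
Let $M$ be a handlebody of genus $g\geq 3$. There are infinitely many hyperbolic knots $K\subseteq M$ with a cosmetic surgery $M^*$ such that $b_g(K)=b_g(K^*)=2$, and no essential pair of pants in the exterior, with boundary in $\bdry M$, is boundary-parallel in $M$ or in $M^*$. None of them is one of the knots of \cite{Bowman,BBL} or the dual of one.
\end{theorem}

\begin{proof}
Take an admissible pair from Lemma~\ref{lem:exist} and a $k$--busting pair of genus $g'=g-1$ with $k\geq 13$. By Propositions~\ref{prop:handlebody} and~\ref{prop:hyperbolic}, Definition~\ref{def:X} gives a hyperbolic knot in a genus $g$ handlebody with a cosmetic surgery. Since $X$ is anannular, neither $K$ nor $K^*$ is isotopic into the boundary. So both have bridge number two, by Propositions~\ref{prop:handlebody} and~\ref{prop:not1bridge}.

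The statement about pairs of pants is Proposition~\ref{prop:nopants}. Each knot of \cite{Bowman,BBL} has such a pair of pants and has only one cosmetic surgery. This gives the last assertion.

It remains to see that there are infinitely many knots. Let $E$ be a meridian disk of $M$ which meets $K$ minimally and, subject to this, meets $P$ minimally. It must meet $P$. Otherwise it would lie in $Y(\alpha)$, and Lemma~\ref{lem:onehandle} would let us isotope $c_1$ off $\bdry D$, which it crosses once. So $E\cap H'$ contains an essential disk of $H'$, and this has at least $k/2$ arcs in $P$. Beyond each of these arcs lies an outermost disk of $E\setminus P$. Each such disk meets $K$, because $P$ is $\bdry$--incompressible in $X$. Thus every meridian disk of $M$ meets $K$ at least $k/2$ times, and $k$ is arbitrary.
\end{proof}

\section{The coherent case}\label{sec:coherent}

In this section $K$ is any hyperbolic knot in a handlebody $M$ of genus $g\geq 2$ with a cosmetic surgery $M^*$. Its exterior is $X$, with $\bdry X=T\sqcup\Sigma$, and $M=X(\alpha)$, $M^*=X(\beta)$. Since $X$ is anannular, the slopes $\alpha$ and $\beta$ have distance one \cite{Wu92b}.

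We need the following part of \cite[Theorem 6.1]{Scharlemann}. Let $Z$ be irreducible and boundary-irreducible, with a torus boundary component $T$ and at least two other boundary components. Let $\alpha\neq\beta$ be slopes on $T$, and suppose that the core of $Z(\alpha)$ is not a cable knot. If two essential curves in $\bdry Z\setminus T$ bound disks in $Z(\alpha)$ and $Z(\beta)$ respectively, then they intersect.

This implies that any system of arcs which cuts up a single punctured disk is already an unknotting system.

\begin{prop}\label{prop:onedisk}
Let $D$ be a meridian disk of $M$ such that $R=D\cap X$ is incompressible. Let $t_1,\dots,t_k$ be disjoint properly embedded arcs of $X$ which lie in $R$. Suppose they have an exterior $V$ for which $R\cap V$ is a union of disks. Then $V$ is a handlebody of genus $g+k$.
\end{prop}

\begin{proof}
The hypothesis implies that some $t_i$ joins $T$ to $\Sigma$. So $\bdry V$ is connected of genus $g+k$, and $V$ is irreducible. Suppose $V$ is not a handlebody. Removing a maximal compression body on $\bdry V$ then leaves a nonempty submanifold $V'$ whose boundary $S$ is incompressible in $V$. We may isotope $V'$ off the disks $R\cap V$, and so off $R$.

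The surface $S$ is incompressible in $X$. Indeed, since $R$ is incompressible, a compressing disk could be chosen to miss $R$. It would then miss the arcs $t_i$ and compress $S$ in $V$. Hence $Z=\overline{X\setminus V'}$ is irreducible and boundary-irreducible. It has no essential cabling annulus, since $X$ is anannular.

The disk $D$ compresses $\Sigma$ in $Z(\alpha)$. The closed surface $S$ compresses in the handlebody $M^*$, and it does not compress in $V'$, so it compresses in $Z(\beta)$. The boundaries of these two disks lie on different components of $\bdry Z$. This contradicts Scharlemann's theorem.
\end{proof}

\begin{theorem}\label{thm:main2}
With $K$ and $X$ as above, the following hold.
\begin{enumerate}
\item If a meridian disk of $M$ meets $K$ in $p$ points, then $X$ has Heegaard genus at most $g+p$.
\item If $K$ meets a meridian disk coherently, then $X$ has Heegaard genus at most $g+3$.
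\item If $K$ and $K^*$ each meet a meridian disk coherently, then $K$ is $1$--bridge.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Statement (1).}
A meridian disk meeting $K$ minimally gives an incompressible surface $R$. Join each of its punctures to the outer boundary by an arc, and apply Proposition~\ref{prop:onedisk}.

{\bf Statement (2).}
Let $D$ meet $K$ coherently. Then $R=D\cap X$ is incompressible, since a compression would give a sphere in $M$ with nonzero algebraic intersection with $K$. Let $D^*$ be a meridian disk of $M^*$ meeting $K^*$ minimally, and let $Q=D^*\cap X$. Isotope $R$ and $Q$ so that their boundaries meet minimally on $T$ and no circle of intersection is trivial in either.

Form the labelled graphs $G_R\subseteq D$ and $G_Q\subseteq D^*$ as in \cite[\S2.5]{CGLS}. Their vertices are the punctures, and their edges are the arcs of $R\cap Q$ with at least one end on $T$. An edge with an end on $\Sigma$ is a \emph{boundary edge}, and the others are \emph{interior}. Each vertex $y$ of $G_Q$ appears exactly once as a label at each vertex of $G_R$. All vertices of $G_R$ have the same sign. By the parity rule, every interior edge of $G_Q$ joins vertices of opposite sign, so $G_Q$ has no loops. By minimality of $D^*$, the graph $G_R$ has no trivial loops.

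Fix a vertex $y$ of $G_Q$. Starting at any vertex of $G_R$, leave along the edge labelled $y$, and repeat. If this path closed up, it would contain a great $y$--cycle. Then $G_R$ would contain a Scharlemann cycle, and $M^*$ would have a lens space summand \cite[\S\S2.5--2.6]{CGLS}. So the path ends at $\bdry D$. We conclude that
\begin{equation}\label{eq:connect}
\text{the edges at $y$ connect every vertex of $G_R$ to $\bdry D$.}
\end{equation}
In particular every vertex of $G_Q$ has a boundary edge. Hence two interior edges of $G_Q$ with the same ends enclose no vertex, and are parallel.

We claim that some vertex $y$ has at most three parallel families of edges, exactly one of which consists of boundary edges. Suppose first that some vertex $y_0$ has two boundary edges with vertices on both sides of their union. Choose $y_0$ and these edges so that one side is an innermost such subdisk. Each vertex inside this subdisk has a single family of boundary edges. These vertices and $y_0$, with parallel interior edges identified, span a simple outerplanar graph on at least two vertices. Such a graph has two vertices of degree at most two, and we take for $y$ one which is not $y_0$. If there is no such $y_0$, we apply the same reasoning to all of $G_Q$. This proves the claim.

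Each family at $y$ spans a band in $Q$, and a neighborhood of this band is a regular neighborhood of any one edge in the family. Let $V$ be the exterior of these at most three bands. By \eqref{eq:connect}, $R\cap V$ is a union of disks. By Proposition~\ref{prop:onedisk}, $V$ is a handlebody of genus at most $g+3$.

{\bf Statement (3).}
Now take $D^*$ to meet $K^*$ coherently. Both $R$ and $Q$ are incompressible, and by the parity rule there are no interior edges. So \eqref{eq:connect} holds for every $y$, and the claim gives a vertex with a single family of edges. Proposition~\ref{prop:onedisk} then gives one arc from $T$ to $\Sigma$ whose exterior is a handlebody. By \cite[Proposition 3.2]{Bowman}, $K$ is $1$--bridge.
\end{proof}

\begin{thebibliography}{CGLS87}

\bibitem[BBL15]{BBL}
K.~L. Baker, R.~S. Bowman, and J.~Luecke, \emph{Boundary-reducing surgeries and bridge number}, arXiv:1512.09336.

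\bibitem[Ber91]{Berge91}
J.~Berge, \emph{The knots in $D^2\times S^1$ which have nontrivial Dehn surgeries that yield $D^2\times S^1$}, Topology Appl. \textbf{38} (1991), 1--19.

\bibitem[Bow13]{Bowman}
R.~S. Bowman, \emph{Knots in handlebodies with nontrivial handlebody surgeries}, J. Topology \textbf{6} (2013), 955--981; arXiv:1206.1959.

\bibitem[CGLS87]{CGLS}
M.~Culler, C.~McA. Gordon, J.~Luecke, and P.~B. Shalen, \emph{Dehn surgery on knots}, Ann. of Math. \textbf{125} (1987), 237--300.

\bibitem[FMP03]{FMP}
R.~Frigerio, B.~Martelli, and C.~Petronio, \emph{Dehn filling of cusped hyperbolic $3$--manifolds with geodesic boundary}, J. Differential Geom. \textbf{64} (2003), 425--455.

\bibitem[Gab89]{Gabai89}
D.~Gabai, \emph{Surgery on knots in solid tori}, Topology \textbf{28} (1989), 1--6.

\bibitem[Gab90]{Gabai90}
D.~Gabai, \emph{$1$--bridge braids in solid tori}, Topology Appl. \textbf{37} (1990), 221--235.

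\bibitem[Joh79]{Johannson}
K.~Johannson, \emph{Homotopy equivalences of $3$--manifolds with boundaries}, Lecture Notes in Math., vol. 761, Springer, 1979.

\bibitem[Sch90]{Scharlemann}
M.~Scharlemann, \emph{Producing reducible $3$--manifolds by surgery on a knot}, Topology \textbf{29} (1990), 481--500.

\bibitem[Wu92a]{Wu92a}
Y.-Q. Wu, \emph{A generalization of the handle addition theorem}, Proc. Amer. Math. Soc. \textbf{114} (1992), 237--242.

\bibitem[Wu92b]{Wu92b}
Y.-Q. Wu, \emph{Incompressibility of surfaces in surgered $3$--manifolds}, Topology \textbf{31} (1992), 271--279.

\bibitem[Wu93]{Wu93}
Y.-Q. Wu, \emph{$\partial$--reducing Dehn surgeries and $1$--bridge knots}, Math. Ann. \textbf{295} (1993), 319--331.

\end{thebibliography}

\end{document}
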